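\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\kkbar}{\overline{\kk}}
\newcommand{\chark}{\operatorname{char}\kk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
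\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\aa}{\mathbf{a}}
\newcommand{\ip}[2]{\left\langle #1, #2\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Smoothability of Gorenstein schemes of small degree\\ via Hankel forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Casnati, Jelisiejew and Notari that a
finite Gorenstein scheme of degree at most $14$ is smoothable unless it is
local with Hilbert function $(1,6,6,1)$. We replace the analysis of Hilbert
functions by a single invariant, the dimension of $\mm^2/(0:\mm^2)$. When it
is positive, we split the scheme by adding a scalar to one nilpotent operator.
When it is zero, we smooth the scheme using one configuration of twelve
points. The proof needs no computer and also covers characteristic three.

\medskip
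\noindent\textbf{Keywords:} Hilbert scheme, Gorenstein algebra, smoothability,
apolarity, flat extension, self-associated points.
\end{abstract}

\section{Introduction}

A finite scheme is \emph{smoothable} if it is a flat limit of smooth finite
schemes. Deciding which schemes have this property is the first step in
describing the components of the Hilbert scheme of points. For Gorenstein
schemes the answer also matters for secant varieties of Veronese
reembeddings~\cite{BB}. We are concerned with the following question:
\begin{center}
\emph{Why is every Gorenstein scheme of degree at most $13$ smoothable,\\
and why is there only one exceptional Hilbert function in degree $14$?}
\end{center}

\subsection{Overview and main results}

We prove the following theorem. For $\chark\neq 2,3$ it is the main result
of~\cite{CJN} and of the thesis~\cite[Theorem~6.1]{Thesis}.

\begin{theorem}\label{thm:main}
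Let $\kk$ be a field with $\chark\neq 2$ and let $A$ be a finite Gorenstein
$\kk$-algebra of degree at most $14$. If $\Spec A$ is not smoothable, then $A$
is local, with residue field $\kk$ and Hilbert function $(1,6,6,1)$. In
particular, all Gorenstein schemes of degree at most $13$ are smoothable.
\end{theorem}

The proof is an induction on the degree, over $\kk=\kkbar$. Since smaller
algebras are smoothable, it is enough to present a local algebra $(A,\mm,\kk)$
as a limit of nonlocal ones, that is, to \emph{cleave} it. Let $n=H_A(1)$. The
case $n\leq 3$ is classical (Theorem~\ref{thm:codim3}). If
$(0:\mm^2)\not\subset\mm^2$, then changing one entry of the multiplication
table cleaves $A$ (Proposition~\ref{prop:squares}). Otherwise
\begin{equation}\label{eq:degree}
    \deg A = 2n+2+\dim M,\qquad\mbox{where}\quad M=\mm^2/(0:\mm^2).
\end{equation}
For $n\geq 4$ and $\deg A\leq 14$ this gives $\dim M\leq 4$, and two statements
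finish the proof.

\begin{proposition}\label{prop:cleave}
Let $\kk=\kkbar$ and $\chark\neq 2$. Let $(A,\mm,\kk)$ be a finite local
Gorenstein algebra with $(0:\mm^2)\subset\mm^2$ and $1\leq\dim M\leq 4$. Then
$A$ is cleavable.
\end{proposition}

\begin{proposition}\label{prop:cubics}
Let $\kk=\kkbar$ and $\chark\neq 2$. Every finite local Gorenstein algebra with
Hilbert function $(1,4,4,1)$ or $(1,5,5,1)$ is smoothable.
\end{proposition}

Proposition~\ref{prop:cleave} puts no bound on the degree. Its proof, in
Section~\ref{sec:cleavings}, is linear algebra on the quadratic space $M$.
Proposition~\ref{prop:cubics} is proved in Section~\ref{sec:cubics}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

Theorem~\ref{thm:codim3}, which is also used in~\cite{CJN,Thesis}, is the only
smoothability result that we quote. We do not need symmetric decompositions of
Hilbert functions, the theorems of Macaulay and Gotzmann, standard forms of
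dual generators, equations of secant varieties, ray families, or tangent spaces
to the Hilbert scheme. We do not revisit the geometry of the nonsmoothable
component in degree $14$, for which see~\cite[Theorem~6.3]{Thesis}.

\subsection{A brief historical survey}

Emsalem and Iarrobino~\cite{EI} found nonsmoothable Gorenstein algebras with
Hilbert function $(1,6,6,1)$. Casnati and Notari proved smoothability up to
degree $11$, in a series of papers beginning with~\cite{CN}. The case
$(1,5,5,1)$ was settled by Jelisiejew~\cite{J1551} and by Bertone, Cioffi and
Roggero~\cite{BCR}. Casnati, Jelisiejew and Notari~\cite{CJN} then reached
degree $14$. Their proof, also presented in~\cite{Thesis}, is the only complete
one known to us. It lists the possible Hilbert functions and treats each group
either by a ray family or by finding an unobstructed point in an irreducible
locus.

We keep the induction via cleavings from~\cite{CJN} and borrow several other
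ideas. Proposition~\ref{prop:squares} is the known removal of a square from the
dual generator~\cite{CENR,CJN}; we include a direct proof. The bound $2n+2$ for
the degree of the apolar algebra of a cubic, which~\eqref{eq:bound} extends,
underlies the work of Bernardi and Ranestad~\cite{BR}. Recovering a functional
from commuting operators is the method of flat extensions, due to Curto and
Fialkow~\cite{CF} and Laurent and Mourrain~\cite{LM}. The completion of
partially known operators appears in tensor decomposition~\cite{BCMT,BJR}. Here
we apply this method to $\mm^2$ rather than to the whole algebra; in effect, we
work on the blowup of the origin. Lemma~\ref{lem:injective} uses a standard
observation on spaces of matrices of bounded rank, which goes back to
Flanders~\cite{Fl}. Finally, it is well known that cones over self-associated
sets of points~\cite{EP} give smoothable algebras with Hilbert function
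$(1,n,n,1)$, see~\cite[Sections~5.7 and~6.6]{Thesis}. We show that for $n=4,5$
a general such algebra arises as a limit of points by the argument of
Terracini's lemma.

\section{Preliminaries}

Algebras are commutative and unital, and the \emph{degree} of a finite algebra
is its dimension as a vector space. A \emph{family} is a finite flat morphism
to a Noetherian $\kk$-scheme.

\subsection{Smoothable and cleavable algebras}

\begin{definition}
A finite algebra $A$ is \emph{smoothable} if $\Spec A$ is the fiber over a
$\kk$-point of a family with irreducible base and smooth generic fiber. For
$\kk=\kkbar$, we call $A$ \emph{cleavable} if $\Spec A$ is a fiber of a family
over an irreducible variety whose general fiber is reducible.
\end{definition}

\begin{lemma}\label{lem:basic}
Smoothability has the following properties.
\begin{enumerate}
\item An algebra $A$ is smoothable if and only if the $\kkbar$-algebra
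    $A\otimes\kkbar$ is.
\item For $\kk=\kkbar$, the smoothable fibers of a family over a variety form a
    closed subset.
\item For $\kk=\kkbar$, a product of smoothable algebras is smoothable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\BB$ be the affine scheme of algebra structures on $\kk^r$ and let
$\BB^{sm}$ be the closure of the open subset of smooth structures. Every family
of degree $r$ is locally a pullback of the tautological family on $\BB$. Hence
the structure constants of a smoothable algebra, in any basis, lie in
$\BB^{sm}$. Conversely, the tautological family over an irreducible component
of $\BB^{sm}$ has smooth generic fiber. So $A$ is smoothable exactly when it
gives a point of $\BB^{sm}$. This proves~2. It also proves~1, because forming
the closure of an open subset commutes with field extension. For~3, take the
disjoint union of two such families over the product of their bases.
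\end{proof}

The next result follows from the structure theorem of Buchsbaum and
Eisenbud~\cite{BE} and from the work of Kleppe~\cite{Kl} on Pfaffian schemes.

\begin{theorem}[{\cite[Proposition~2.5]{CN}}]\label{thm:codim3}
Let $\kk=\kkbar$ and $\chark\neq 2$. A finite local Gorenstein algebra
$(A,\mm,\kk)$ with $\dim\mm/\mm^2\leq 3$ is smoothable.
\end{theorem}

\subsection{Functionals and their Hankel forms}

A finite algebra $A$ is Gorenstein if and only if it has a \emph{dual
generator}, that is, a functional $f\colon A\to\kk$ for which the pairing
$(u,v)\mapsto f(uv)$ is nondegenerate. For an ideal $I$ we then have
$I^{\perp}=(0:I)$. The Gorenstein property is open in families and passes to
factors and to field extensions.

Let $S=\kk[\alpha_1,\ldots,\alpha_n]$ and $\mm_S=(\alpha_1,\ldots,\alpha_n)$. A
functional $f\colon S\to\kk$ defines the \emph{Hankel form}
$(\sigma,\tau)\mapsto f(\sigma\tau)$. Its radical is an ideal $\Ann(f)$. We put
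$\Apolar(f)=S/\Ann(f)$ and $\rank f=\dim\Apolar(f)$. If $A$ is a Gorenstein
quotient of $S$ and $f$ is the pullback of its dual generator, then
$A=\Apolar(f)$. Restriction to a subspace of codimension $c$ lowers the rank of
a symmetric form by at most $2c$. Therefore
\begin{equation}\label{eq:bound}
    \rank f\leq 2n+2+\bigl(\mbox{rank of the Hankel form of $f$ on }\mm_S^2\bigr).
\end{equation}

Thanks to the following lemma, we will verify flatness just by bounding a rank.

\begin{lemma}\label{lem:family}
Let $\OO$ be a Noetherian domain containing $\kk$ and let $F\colon S\to\OO$ be
$\kk$-linear. For $s\in\Spec\OO$ let $F_s$ be the induced functional on
$S\otimes\kappa(s)$. Suppose that $\rank F_s\leq r$ for a dense set of points
$s$. Then the set where $\rank F_s=r$ is open and carries a family with fibers
$\Spec\Apolar(F_s)$.
\end{lemma}
\begin{proof}
The minors of size $r+1$ of the Hankel form vanish on a dense set, so they are
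zero in $\OO$. Suppose that $\rank F_s=r$ and choose $r$ monomials forming a
basis of $\Apolar(F_s)$. After inverting their Gram determinant in $\OO$, we
have $S\otimes\OO=E\oplus E^{\perp}$, where $E$ is their span. The form has
rank at most $r$ over the fraction field, so it vanishes on $E^{\perp}$. Hence
$E^{\perp}$ is the radical, and it remains so in every fiber. The quotient by
this ideal is the required algebra, free of rank $r$.
\end{proof}

\begin{assumption}
In Sections~\ref{sec:cleavings} and~\ref{sec:cubics} we assume that
$\kk=\kkbar$ and $\chark\neq 2$.
\end{assumption}

\section{Cleavings}\label{sec:cleavings}

In this section $(A,\mm,\kk)$ is a finite local Gorenstein algebra with dual
generator $f$ and embedding dimension $n$.

\subsection{Removing a square}

\begin{proposition}\label{prop:squares}
If $\mm^2\neq 0$ and $(0:\mm^2)\not\subset\mm^2$, then $A$ is cleavable.
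\end{proposition}
\begin{proof}
Since $(0:\mm^2)^{\perp}=\mm^2$, the pairing is nonzero on
$(0:\mm^2)\subset\mm$. So there is $y\in(0:\mm^2)$ with $y^2\neq 0$. The ideal
$y\mm$ is nonzero and lies in the one-dimensional socle, so $yA$ has basis
$y,y^2$. Thus $\nn=(0:y)$ has codimension two and
$A=\kk\oplus\kk y\oplus\nn$, with $y^2\in\nn$. For $t\in\kk$, change the product
$y\cdot y$ to $y^2+ty$ and keep the other products of these summands. The new
multiplication is associative because $y\nn=0$. It has $\nn$ as an ideal, with
quotient $\kk[y]/(y^2-ty)$. We obtain a family over $\AA^1$ with fiber $A$ at
$t=0$ and reducible fibers for $t\neq 0$.
\end{proof}

\subsection{Cleavings from commuting operators}

In the rest of this section we assume that $(0:\mm^2)\subsetneq\mm^2$. We put
$M=\mm^2/(0:\mm^2)$ and write $[u]\in M$ for the class of $u\in\mm^2$. The
formula
\[
    \ip{[u]}{[v]}=f(uv)
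\]
defines a nondegenerate symmetric form on $M$. Since
$\dim(0:\mm^2)=\dim A/\mm^2=n+1$, Equation~\eqref{eq:degree} holds. The
operators $U_i$ in the next lemma should be thought of as the fractions
$x_i/x$.

\begin{lemma}\label{lem:shift}
Let $x=x_1,x_2,\ldots,x_n$ be minimal generators of $\mm$ and let $X$ be the
multiplication by $x$ on $M$. Suppose that there are self-adjoint operators
$U_1=\id,U_2,\ldots,U_n$ on $M$, commuting with each other and with $X$, such
that
\begin{equation}\label{eq:fractions}
    U_i[xu]=[x_iu]\quad\mbox{for all } u\in\mm.
\end{equation}
Then $A$ is cleavable.
\end{lemma}
\begin{proof}
Let $r=\deg A$ and present $A$ as a quotient of $S$ by $\alpha_i\mapsto x_i$.
For a multi-index $\aa$ write $U^{\aa}=U_1^{a_1}\cdots U_n^{a_n}$ and
$\mathbf{x}^{\aa}=x_1^{a_1}\cdots x_n^{a_n}$. For $t\in\kk$ define linear maps
$\pi_t\colon\mm_S^2\to M$ and $f_t\colon S\to\kk$ by
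\[
    \pi_t(\alpha^{\aa})=(X+t)^{|\aa|-2}U^{\aa}[x^2],\qquad
    f_t(\alpha^{\aa})=
    \begin{cases}
        f(\mathbf{x}^{\aa}) & \mbox{if } |\aa|\leq 3,\\
        \ip{(X+t)^{|\aa|-4}U^{\aa}[x^2]}{[x^2]} & \mbox{if } |\aa|\geq 4.
    \end{cases}
\]
All the operators commute and are self-adjoint, so
\begin{equation}\label{eq:pullback}
    f_t(\sigma\tau)=\ip{\pi_t(\sigma)}{\pi_t(\tau)}
    \quad\mbox{for all }\sigma,\tau\in\mm_S^2.
\end{equation}
By~\eqref{eq:bound} we get $\rank f_t\leq 2n+2+\dim M=r$, and equality forces
$\pi_t$ to be surjective.

Applying~\eqref{eq:fractions} repeatedly, we find
$[\mathbf{x}^{\aa}]=U^{\aa}[x^{|\aa|}]=\pi_0(\alpha^{\aa})$ for $|\aa|\geq 2$.
By~\eqref{eq:pullback}, the functional $f_0$ is then the pullback of $f$, so
$\Apolar(f_0)=A$. By Lemma~\ref{lem:family}, the algebras $\Apolar(f_t)$ form a
family of degree $r$ over a neighborhood of $0\in\AA^1$.

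Take $t\neq 0$ in this neighborhood and suppose that $B=\Apolar(f_t)$ is local.
The Hankel form has rank less than $r$ on $\mm_S^2$, so $\mm_S^2B\neq B$. Hence
$\alpha_1$ is nilpotent in $B$, say $\alpha_1^d\in\Ann(f_t)$. Since
$\pi_t(\alpha_1^d\sigma)=(X+t)^d\pi_t(\sigma)$ and $\pi_t$ is surjective,
Equation~\eqref{eq:pullback} gives $(X+t)^d=0$. This is impossible, because $X$
is nilpotent and $M\neq 0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cleave} --- constructing the operators}

We now assume that $\dim M\leq 4$. Let
\[
    L=\{y\in\mm\ |\ [y\mm]=0\}\quad\mbox{and}\quad V=\mm/L.
\]
Multiplication induces a surjection $\Sym^2V\to M$. We first show that one can
divide by a general element of $\mm$.

\begin{lemma}\label{lem:injective}
For general $x\in\mm$ the map $V\ni y\mapsto[xy]\in M$ is injective.
\end{lemma}
\begin{proof}
Call $y\in\mm$ \emph{special} if $[y\mm]$ is an isotropic line. For such $y$
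write $[yu]=p_y(u)e_y$, where $e_y$ spans the line and $p_y$ is a nonzero
linear form on $\mm$. We claim that, up to scalars, there are at most two forms
$p_y$.

Pick $u_0$ with $p_y(u_0)=1$. Regrouping the factors of $f(yu_0uv)$ twice, we
get
\[
    \ip{e_y}{[uv]}=p_y(u)\ip{e_y}{[u_0v]}=p_y(u)\,p_y(v)\ip{e_y}{[u_0^2]}.
\]
The last factor is nonzero, since the classes $[uv]$ span $M$. For three
pairwise nonproportional linear forms $p$, the tensors $p\otimes p$ are
linearly independent. So three such forms $p_y$ would give three independent
vectors $e_y$. But any two vectors $e_y$, $e_{y'}$ are orthogonal. If they are
proportional, this holds by isotropy. If not, then
$[yy']\in\kk e_y\cap\kk e_{y'}=0$, so
$\ip{[yu]}{[y'v]}=\ip{[yy']}{[uv]}=0$. As $M$ has no isotropic subspace of
dimension three, the claim follows.

A general $x\in\mm$ therefore satisfies $p_y(x)\neq 0$ for all special $y$. It
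also satisfies $[x^2]\neq 0$, because squares span $\mm^2$, and the space
$P=[x\mm]$ has the largest possible dimension. Since
$\ip{[xu]}{[xv]}=\ip{[x^2]}{[uv]}$, the space $P$ is not isotropic. As
$\dim P+\dim P^{\perp}\leq 4$, this gives $\dim(P\cap P^{\perp})\leq 1$.

Suppose that $[xy]=0$. Then $[y\mm]\subset P^{\perp}$, because
$\ip{[yu]}{[xv]}=\ip{[xy]}{[uv]}=0$. Also $[y\mm]\subset P$. Indeed, if
$[yu]\notin P$, then $[(x+\lambda u)y]=\lambda[yu]$ shows that
$\dim[(x+\lambda u)\mm]>\dim P$ for general $\lambda\in\kk$. Hence either
$y\in L$, or $y$ is special with $p_y(x)=0$. The second case is excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cleave}]
We construct the operators of Lemma~\ref{lem:shift}. Let $a\geq 1$ be the
minimal number of generators of the $A$-module $V$. Take a general $x\in\mm$
and extend it to minimal generators $x=x_1,\ldots,x_n$ of $\mm$ such that
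$x_1,\ldots,x_a$ generate $V$ and $x_i\in L$ for $i>a$. Let $P=[x\mm]$. By
Lemma~\ref{lem:injective} we have $\dim P=\dim V$.

\emph{First, we show that $P$ has codimension at most one.} Suppose that
$P\neq M$. Then $a\geq 2$, since otherwise $\mm=(x)+L$. Thus
$2\leq a\leq\dim V\leq 3$. If $\dim V=2$, then $\dim M\leq\dim\Sym^2V=3$. If
$\dim V=3$, then $\dim M=4$. In both cases $P$ is a hyperplane. We note for
later that a skew-adjoint operator on $M$ which vanishes on $P$ is zero,
because its rank is even and at most one.

\emph{Second, we define the operators.} By Lemma~\ref{lem:injective},
Equation~\eqref{eq:fractions} defines maps $U_i\colon P\to M$. The expression
$\ip{U_i[xu]}{[xv]}=f(xx_iuv)$ is symmetric in $u$ and $v$, so $U_i$ extends to
a self-adjoint operator on $M$. We take $U_1=\id$ and $U_i=0$ for $i>a$, and
choose the other extensions arbitrarily. The commutator of $X$ and $U_i$ is
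skew-adjoint and vanishes on $P$, so it is zero. If $a\leq 2$, there is nothing
more to check. In general,
\begin{equation}\label{eq:commutator}
    \ip{(U_iU_j-U_jU_i)[xu]}{[xv]}=f(x_jux_iv)-f(x_iux_jv)=0,
\end{equation}
so we are also done if $P=M$. By the first step, the only remaining case is
$a=\dim V=3$ and $\dim M=4$.

\emph{Third, in this case we choose the extensions so that $D=U_2U_3-U_3U_2$
vanishes on $P$.} Write $y=x_2$ and $z=x_3$, so that $x,y,z$ is a basis of $V$.
Let $e$ span $P^{\perp}$. By~\eqref{eq:commutator},
\[
    D[xu]=U_2[zu]-U_3[yu]\in\kk e\quad\mbox{for all } u\in V,
\]
and this is zero for $u=x$. Consider the nonzero symmetric form
$\beta(u,v)=\ip{e}{[uv]}$ on $V$. It has $x$ in its radical. We are free to add
to $U_2$ and $U_3$ any multiples $c_2E$ and $c_3E$ of the self-adjoint operator
$E=\ip{e}{-}e$, which vanishes on $P$. This changes $D[xu]$ by
\begin{equation}\label{eq:change}
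    \beta(c_2z-c_3y,\,u)\,e.
\end{equation}
The kernel of $\Sym^2V\to M$ is a pencil of conics in the projective plane of
lines in $V^*$. It does not depend on $x$.

Suppose that the pencil has finitely many base points. The general line $x=0$
avoids them. If $\beta$ had rank one, we would have
$\beta(u,v)=\ell(u)\ell(v)$ for some $\ell\in V^*$, and $\ell$ would be a base
point with $\ell(x)=0$. So $\beta$ is nondegenerate on the span of $y$ and $z$.
By~\eqref{eq:change}, suitable $c_2$ and $c_3$ make $D[xy]=D[xz]=0$.

Otherwise the conics have a common linear factor. Multiplication by it has rank
at most one as a map $V\to M$, so it is not proportional to $x$ and we may
choose it as $z$. Since $[xz]\neq 0$, we have $[zu]=p(u)[xz]$ for some
$p\in V^*$. For every choice of the extensions,
\[
    D[xz]=U_2[z^2]-U_3[yz]=p(z)[yz]-p(y)[z^2]=0.
\]
Moreover $[zV]\subset P$, so $z$ is in the radical of $\beta$ and hence
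$\beta(y,y)\neq 0$. By~\eqref{eq:change}, a suitable $c_3$ makes $D[xy]=0$.

In both cases the skew-adjoint operator $D$ vanishes on $P$, so $D=0$. Now
Lemma~\ref{lem:shift} applies.
\end{proof}

\section{Hilbert functions $(1,4,4,1)$ and $(1,5,5,1)$}\label{sec:cubics}

In this section $n\in\{4,5\}$ and $r=2n+2$. We say that a polynomial is
\emph{singular} at a point if it vanishes there together with its first partial
derivatives.

\subsection{A configuration of twelve points}

\begin{lemma}\label{lem:points}
There are points $p_1,\ldots,p_r\in\AA^n$ and weights
$w_1,\ldots,w_r\in\kk^*$ such that
\begin{enumerate}
\item $\sum w_i\sigma(p_i)=0$ for every $\sigma\in S_{\leq 2}$,
\item no nonzero $\sigma\in S_{\leq 3}$ is singular at all the points $p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find $r$ nonzero vectors in $\kk^{n+1}$ with the same
properties for quadratic and cubic forms. Indeed, we may then choose a
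coordinate which vanishes on none of them, rescale the vectors and weights to
make it equal to one, and dehomogenize.

Let $n=5$. Let $e_1,\ldots,e_4$ be the standard basis of $\kk^4$ and put
\[
    q_1=(0,1,1,1),\quad q_2=(1,0,1,1),\quad q_3=(1,1,0,1),\quad q_4=(1,1,1,2).
\]
These vectors have determinant one, and every quadratic form $Q$ on $\kk^4$
satisfies
\begin{equation}\label{eq:reflection}
    Q(q_1)+Q(q_2)+Q(q_3)-Q(q_4)=Q(e_1)+Q(e_2)+Q(e_3)-Q(e_4).
\end{equation}
In $\kk^6$, with coordinates $(x_1,\ldots,x_4,y,z)$, consider the following
twelve vectors, where $1\leq j\leq 3$.
\[
\begin{array}{c|cccccc}
\mbox{vector} & (e_j,0,0) & (e_4,0,0) & (q_1,\pm1,0) & (q_2,\pm\sqrt{-1},0)
    & (q_3,0,\pm1) & (q_4,0,\pm1)\\ \hline
\mbox{weight} & -2 & 2 & 1 & 1 & 1 & -1
\end{array}
\]
Property~1 holds for forms in $x$ by~\eqref{eq:reflection}, and visibly for
each quadratic monomial involving $y$ or $z$.

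Let $G$ be a cubic form singular at the twelve vectors. The configuration is
invariant under the sign changes of $y$ and of $z$, so we may assume that $G$
is even or odd in each of these variables.

\emph{Odd in both.} Here $G=yz\,\ell(x)$. The derivatives in $y$ and $z$ give
$\ell(q_j)=0$ for all $j$, so $G=0$.

\emph{Even in both.} Here $G=G_0(x)+y^2\ell_1(x)+z^2\ell_2(x)$. The derivatives
in $y$ and $z$ give $\ell_1(q_1)=\ell_1(q_2)=\ell_2(q_3)=\ell_2(q_4)=0$. So
$G_0$ vanishes at all $q_j$. It is also singular at all $e_j$, so
$G_0=\sum_j c_j\prod_{l\neq j}x_l$. Evaluating at $q_1,q_2,q_3$ we get
$c_1=c_2=c_3=0$, and then $q_4$ gives $c_4=0$. Now the derivatives in $x$ give
$\ell_1=\ell_2=0$.

\emph{Odd in $y$ and even in $z$.} Here $G=y\,(Q(x)+cy^2+c'z^2)$. The second
factor is singular at the vectors with $y\neq 0$ and vanishes at the others.
Hence $c=0$, the form $Q$ descends to the plane $\kk^4/(\kk q_1+\kk q_2)$, and
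$Q(e_j)=0$ for all $j$. In this plane $e_1\equiv e_2\equiv-e_3-e_4$, so
$e_3,e_4$ is a basis and $Q$ vanishes at $e_3$, $e_4$ and $e_3+e_4$. Thus
$Q=0$. The vector $(q_3,0,1)$ then gives $c'=0$.

\emph{Even in $y$ and odd in $z$.} We repeat the previous argument in the plane
$\kk^4/(\kk q_3+\kk q_4)$, where $e_3\equiv-e_4\equiv e_1+e_2$.

This proves Property~2 for $n=5$. For $n=4$, forget the coordinate $z$. Two
pairs of vectors merge and we get ten vectors, with weights $2$ and $-2$ at the
merged ones. Both properties are inherited, since a form on $\kk^5$ is a form
on $\kk^6$ not involving $z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cubics}}

\begin{proof}
Let $W=(S_{\leq 3})^*$ be the space of functionals on $S$ vanishing on
$\mm_S^4$. For $f\in W$ write $f=f_0+f_1+f_2+f_3$ with $f_d\in(S_d)^*$.
By~\eqref{eq:bound}, all elements of $W$ have rank at most $r$, and every
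Gorenstein algebra with Hilbert function $(1,n,n,1)$ is $\Apolar(f)$ for some
$f\in W$ of rank $r$. By Lemmas~\ref{lem:family} and~\ref{lem:basic}, it is
enough to smooth $\Apolar(f)$ for a general $f\in W$.

Consider the morphism
\[
    \Phi\colon\AA^r\times(\AA^n)^r\to W,\qquad
    \Phi(w,p)(\sigma)=\sum_{i=1}^r w_i\sigma(p_i).
\]
When all $w_i$ are nonzero, the image of its differential is spanned by the
evaluations of $\sigma$ and of its first partial derivatives at the points
$p_i$. By Lemma~\ref{lem:points}, there is a point at which this differential
is surjective and whose image lies in $(S_3)^*$. The image of the smooth locus
of $\Phi$ is therefore an open subset of $W$ which meets $(S_3)^*$. For general
$f$ it contains $f_3$. By the lifting property of smooth morphisms (Hensel's
lemma), there are $w_i(t)\in\kk[[t]]$ and $p_i(t)\in\kk[[t]]^n$ with
\[
    \Phi(w(t),p(t))=f_3+tf_2+t^2f_1+t^3f_0.
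\]
For every $\sigma\in S$ put
\[
    F(\sigma)=t^{-3}\sum_{i=1}^r w_i(t)\,\sigma\bigl(t\,p_i(t)\bigr).
\]
If $\sigma$ is homogeneous of degree $d$, then
$F(\sigma)=t^{d-3}\sum w_i(t)\sigma(p_i(t))$. This equals $f(\sigma)$ for
$d\leq 3$ and lies in $t\kk[[t]]$ for $d\geq 4$. Thus $F$ takes values in
$\kk[[t]]$ and reduces to $f$ modulo $t$. Over $\kk((t))$ it is a combination
of $r$ evaluations, so its apolar algebra is a product of at most $r$ copies of
$\kk((t))$. Since $\rank f=r$, Lemma~\ref{lem:family} gives a family over
$\Spec\kk[[t]]$ which smooths $\Apolar(f)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose first that $\kk=\kkbar$. We argue by induction on $\deg A\leq 14$. The
exceptional algebras have degree $14$, so all Gorenstein algebras of degree
less than $\deg A$ are smoothable. By Lemma~\ref{lem:basic}, all nonlocal
Gorenstein algebras of degree $\deg A$ are then smoothable, and so are all
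cleavable ones. We may thus assume that $(A,\mm,\kk)$ is local and not
cleavable. By Theorem~\ref{thm:codim3} we may assume that $n=H_A(1)\geq 4$. In
particular $\mm^2\neq 0$, since the socle is one-dimensional.

Proposition~\ref{prop:squares} gives $(0:\mm^2)\subset\mm^2$.
By~\eqref{eq:degree} we have $\dim M\leq 4$, so $M=0$ by
Proposition~\ref{prop:cleave}. Hence $\mm^2=(0:\mm^2)$ has dimension $n+1$ and
$\mm^4=0$. Also $\mm^3\neq 0$, as otherwise $\mm\subset(0:\mm^2)=\mm^2$. So
$\mm^3$ is the socle and $H_A=(1,n,n,1)$, with $4\leq n\leq 6$. If $n\neq 6$,
then $A$ is smoothable by Proposition~\ref{prop:cubics}.

Now let $\kk$ be arbitrary and suppose that $A$ is not smoothable. By
Lemma~\ref{lem:basic} and the case above, $A\otimes\kkbar$ is local with
Hilbert function $(1,6,6,1)$. So $A$ is local and its residue field $\kappa$ is
purely inseparable over $\kk$, of degree dividing $14$. If $\kappa\neq\kk$,
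then $[\kappa:\kk]=7$ and $A$ has length two. In that case $A$ is generated
over $\kk$ by a lift of a generator of $\kappa$ and a generator of $\mm$, which
contradicts $H_{A\otimes\kkbar}(1)=6$. Therefore $\kappa=\kk$ and
$H_A=H_{A\otimes\kkbar}=(1,6,6,1)$.
\end{proof}

\end{document}
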